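\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ph}{\varphi}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ff}{\mathfrak f}
\newcommand{\odd}{\mathrm{odd}}

\title[Quadratic dimension fields]{Fusion Categories with Quadratic Dimension Fields:\\ Small Global Dimensions and Modular Data}
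\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that spherical fusion categories have exactly seven global dimensions below $\sqrt5$, with no assumption on fusion rules or unitarity. This excludes the infinite sequence left open by Schopieray. We also show that the global dimensions have no limit point below $\sqrt{21}/2$. The proof estimates a sum of second Frobenius--Schur indicators from above by algebraic integrality, and from below by formal codegrees. The same sum gives rank finiteness when the global dimension has odd norm and the dimension field has prime degree. Finally, an integrality count with formal codegrees shows that the centers of the unitary Haagerup--Izumi and near-group categories of odd order have the modular data conjectured by Evans and Gannon.
\end{abstract}

\maketitle

\section{Introduction}

The discreteness problem for fusion categories asks whether a bounded interval can contain infinitely many global dimensions \cite{ENO,Os19}. A bound on the Frobenius--Perron dimension bounds the rank and the fusion coefficients. A global dimension, however, may be a small Galois conjugate of a very large algebraic integer. Write $X_s$ for the set of global dimensions of spherical fusion categories over $\mathbb C$.

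Ostrik proved that $1$ is isolated in $X_s$. With Etingof he showed that $(5-\sqrt5)/2$ is the only point of $X_s$ in $(1,4\sqrt3/5)$ \cite{Os19}. Schopieray recently reached $\sqrt5$, up to one infinite sequence \cite{Sch}. Put $\ph=(1+\sqrt5)/2$ and
\[
 D_m=\sqrt5\,(1-\ph^{-2m}),\qquad m\ge1,
\]
and let $\alpha_3$ and $\alpha_5$ be the smallest roots of $t^3-14t^2+49t-49$ and $t^3-42t^2+245t-343$. He showed that every point of $X_s$ below $\sqrt5$ is $1$, $2$, $\alpha_3$, $\alpha_5$, or some $D_m$. He left open whether any $D_m$ with $m\ge4$ occurs. Since $D_m\to\sqrt5$, this sequence was the first candidate for a failure of discreteness.

The same numbers are formal codegrees of the dihedral Fibonacci rings $R_m$ of He and Liu \cite{HL}. They rule out $R_m$ for $m\ge4$ by confining its formal codegrees to the dimension field and then imposing algebraic integrality. Their calculation uses the representations of $R_m$, so it does not apply to other rings of the same dimension. We also use formal codegrees and integrality, but for an unknown ring.

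\begin{theorem}[Small global dimensions]\label{thm:small}
The global dimensions of spherical fusion categories in $[1,\sqrt5]$ are exactly
\[
 1<D_1<\alpha_3<D_2<2<D_3<\alpha_5 .
\]
Moreover, $X_s\cap[1,c]$ is finite for every $c<\sqrt{21}/2$. In particular, $\sqrt5$ is not a limit point of $X_s$.
\end{theorem}

Our main tool is the sum $\sum_X\nu_2(X)\dim X$ over the simple objects, where $\nu_2$ is the second Frobenius--Schur indicator. For a finite group this sum counts the solutions of $g^2=1$, and our use of it follows Brauer and Fowler \cite{BF}. Second indicators were used for particular fusion rings in \cite{La,Os15}. Here integrality in a quadratic field makes the sum small, while a small conjugate of the global dimension makes it large. The lower bound combines Schopieray's conductor estimate with a new calculation at the prime $2$. When the global dimension is odd, the sum is known exactly, and we obtain more.

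\begin{theorem}[Odd dimension]\label{thm:odd}
Consider spherical fusion categories whose global dimension $D$ has odd norm and whose dimension field has prime degree.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are finitely many such categories of each rank, up to tensor equivalence.
\item If the dimension field is quadratic and $D'$ is the conjugate of $D$, then $D\le (D')^5$. Hence only finitely many such $D$ lie below any bound.
\end{enumerate}
\end{theorem}

The best known categories with quadratic dimension field are the Haagerup--Izumi categories and the near-group categories of type $G+|G|$; see \cite{GSY,RW} for recent constructions. Izumi computed their Drinfeld centers except for one block of the modular data \cite{Iz}. For $|G|$ odd, Evans and Gannon conjectured that this block comes from a quadratic form on a finite abelian group \cite{EG11,EG14,EG17}. Grossman and Izumi extended the conjectured formulas to even order \cite{GI}. As far as we know, the conjecture had been confirmed only in examples.

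\begin{theorem}[Evans--Gannon modular data]\label{thm:EG}
Let $G$ be abelian of odd order $n$. Let $\calC$ be a unitary Haagerup--Izumi category for $G$ in the sense of \cite{Iz}, or a unitary near-group category of type $G+n$. In the second case remove the pointed factor of $\calZ(\calC)$. Then the remaining block is indexed by $(H\setminus\{0\})/\pm$, where $H$ is an abelian group of order $n^2+4$ or $n+4$, respectively, and
\[
 \theta_g=q(g),\qquad
 s_{g,h}=-|H|^{-1/2}\bigl(\langle g,h\rangle+\overline{\langle g,h\rangle}\bigr).
\]
Here $q$ is a nondegenerate quadratic form on $H$ and $\langle g,h\rangle=q(g+h)/(q(g)q(h))$.
\end{theorem}

This follows from Theorem~\ref{thm:block}, which needs only the known part of the modular data. Its proof shows that certain integers have sum equal to their sum of squares, as in the matching step of \cite{HL}.

\medskip\noindent
Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:sums} introduces the indicator sums and proves Theorem~\ref{thm:odd}. Sections~\ref{sec:five} and~\ref{sec:small} prove Theorem~\ref{thm:small}, and Section~\ref{sec:EG} proves Theorem~\ref{thm:EG}. The last section states what remains open.

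\section{Preliminaries on the Drinfeld center}\label{sec:prelim}

\begin{convention}
Throughout, $\calC$ is a spherical fusion category over $\mathbb C$ with global dimension $D$. Its dimension field $K$ is generated by the dimensions of its simple objects, which are nonzero totally real algebraic integers. Sums over $X$ run over the simple objects of $\calC$. Sums over $Y$ run over those of $\calZ(\calC)$, and $F$ is the forgetful functor. The center has unitary $S$-matrix $s$ with $s_{\one,Y}=\dim Y/D$, and twist matrix $T=\operatorname{diag}(\theta_Y)$ of order $N$. They act on the Hilbert space with orthonormal basis $(e_Y)$. Inner products are linear in the second variable.
\end{convention}

An irreducible representation $E$ of $K_0(\calC)\otimes\mathbb C$ has a character $\chi_E$ and a formal codegree $f_E$, given by
\[
 \sum_X|\chi_E(X)|^2=f_E\dim E .
\]
The formal codegrees are totally positive algebraic integers, and they form a Galois-stable set. Both $D$ and the Frobenius--Perron dimension of $\calC$ are among them. Put
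\[
 \fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
 \ft=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
 \fu=\fs^{-1}\ft\fs=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\quad
 h_b=\begin{pmatrix}b&0\\0&b^{-1}\end{pmatrix},
\]
and let $\sigma_b$ be the Galois automorphism $\zeta_N\mapsto\zeta_N^b$.

\begin{theorem}[Codegrees, congruence property, and indicators]\label{thm:package}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has $f_E\in K$ and $\sum_E\dim E/f_E=1$. There are distinct simple objects $A_E$ of $\calZ(\calC)$ with twist $1$, dimension $D/f_E$, and
\[
 s_{A_E,Y}=\frac{\chi_E(F(Y))}{f_E\dim E}.
\]
In particular, the object $A_\sigma$ of the character $\sigma\circ\dim$, for $\sigma\in\Gal(K/\Q)$, satisfies $s_{A_\sigma,Y}=\sigma(\dim Y/D)$, and $A_1=\one$ \cite[Section~2]{Os15}.
\item The assignment $\fs\mapsto s$, $\ft\mapsto T$ is a unitary representation of $\SL_2(\Z/N)$, and $K\subset\Q(\zeta_N)$. The element $h_b$ sends $e_{A_\sigma}$ to $e_{A_{\sigma_b^{-1}\sigma}}$ \cite{NS10,DLN}; see \cite[Section~3]{Sch}.
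\item The $k$th indicator $\nu_k(X)$ is the trace of an operator on $\Hom(\one,X^{\otimes k})$ whose $k$th power is the identity, and
\[
 \nu_k(X)=\frac1D\sum_Y[F(Y):X]\,\theta_Y^k\dim Y .
\]
One has $\nu_1(X)=\delta_{X,\one}$. Also $\nu_2(X)=\pm1$ if $X$ is self-dual, and $\nu_2(X)=0$ otherwise \cite[Theorem~4.1]{NS07}.
\item A prime divides $N$ if and only if it divides the norm of $D$ \cite[Theorem~3.9]{BNRW}.
\end{enumerate}
\end{theorem}

We write $\ff(\chi)$ for the conductor of a Dirichlet character $\chi$.

\begin{theorem}[Conductor bounds, {\cite[Sections~4, 5 and~7]{Sch}}]\label{thm:sch}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $v$ lie in a unitary representation of $\SL_2(\Z/M)$. If $\ft v=v$ and $h_bv=\chi(b)v$ for all $b$, then $|\langle v,\fs v\rangle|\le\ff(\chi)^{-1/2}\|v\|^2$.
\item For every character $\chi$ of $\Gal(\Q(D)/\Q)$,
\[
 \Bigl|\sum_\sigma\frac{\chi(\sigma)}{\sigma(D)}\Bigr|
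 \le\frac{1}{[K:\Q(D)]\sqrt{\ff(\chi)}} .
\]
\item If $D<\sqrt5$, then $D\in\{1,2,\alpha_3,\alpha_5\}\cup\{D_m:m\ge1\}$. The seven numbers in Theorem~\ref{thm:small} belong to $X_s$.
\end{enumerate}
\end{theorem}

Finally, if $k$ is invertible modulo $M$, matrix multiplication in $\SL_2(\Z/M)$ gives
\begin{equation}\label{eq:bruhat}
 \fu^k=\ft^{-1/k}\,\fs\,h_{-k}\,\ft^{-1/k}.
\end{equation}

\section{Indicator sums and arithmetic obstructions}\label{sec:sums}

\subsection{Two formulas}

Define
\[
 \Sigma_k=\sum_X\nu_k(X)\dim X .
\]
In a quadratic field, a prime denotes Galois conjugation.

\begin{lemma}[Indicators as matrix coefficients]\label{lem:coefficient}
For every $E$ and every $k\ge1$,
\[
 \langle e_{A_E},\fu^ke_\one\rangle
 =\frac1{f_E\dim E}\sum_X\nu_k(X)\overline{\chi_E(X)} .
\]
In particular, $\langle e_\one,\fu^ke_\one\rangle=\Sigma_k/D$.
\end{lemma}

\begin{proof}
The left side is $\langle se_{A_E},T^kse_\one\rangle=\sum_Y\overline{s_{A_E,Y}}\,\theta_Y^k\dim Y/D$. Insert Theorem~\ref{thm:package}(i), expand $F(Y)$ into simple objects, and apply Theorem~\ref{thm:package}(iii).
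\end{proof}

\begin{lemma}[Upper bound]\label{lem:upper}
If $K$ is quadratic, then $\Sigma_2\le D^{3/4}(D')^{1/4}$.
\end{lemma}

\begin{proof}
Put $d_X=\dim X$. This is a nonzero algebraic integer, so $|d_Xd_X'|\ge1$. Hence $\sum_Xd_X^{-2}\le D'$. H\"older's inequality gives
\[
 \Sigma_2\le\sum_X|d_X|^{3/2}|d_X|^{-1/2}
 \le\Bigl(\sum_Xd_X^2\Bigr)^{3/4}\Bigl(\sum_Xd_X^{-2}\Bigr)^{1/4}.\qedhere
\]
\end{proof}

\subsection{Odd dimension}

For odd $N$, second indicators are governed by the Galois action. For modular categories this was observed by Coste and Gannon \cite{CG}. We need the following form.

\begin{proposition}\label{prop:odd}
Suppose $D$ has odd norm, and let $\gamma$ be the restriction of $\sigma_2^{-1}$ to $K$. Then
\begin{equation}\label{eq:odd}
 \sum_X\nu_2(X)\overline{\chi_E(X)}=\frac{f_E\dim E}{\gamma(f_E)}
\end{equation}
for every $E$. If $K\ne\Q$, then $\gamma\ne1$.
\end{proposition}

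\begin{proof}
By Theorem~\ref{thm:package}(iv), $N$ is odd, so $\gamma$ is defined. Since $K$ is real, \eqref{eq:bruhat} gives $\fu^2e_\one=\ft^{-1/2}\fs e_{A_\gamma}$. The coefficient of $e_{A_E}$ in this vector is $s_{A_E,A_\gamma}=1/\gamma(f_E)$. Now Lemma~\ref{lem:coefficient} gives \eqref{eq:odd}.

Suppose $\gamma=1$. Apply \eqref{eq:odd} to the spherical category $\calZ(\calC)$, whose global dimension is $D^2$ and whose dimensions lie in $K$. We find $\sum_Y\nu_2(Y)\overline{\chi(Y)}=1$ for every character $\chi$ of its commutative Grothendieck ring. The character table is invertible, so $\nu_2(Y)=0$ for all $Y\ne\one$. On the other hand, each $A_\sigma$ has a real row in $s$ and is therefore self-dual. Thus $A_\sigma=\one$ for all $\sigma$, and $K=\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Since $[K:\Q]$ is prime, Proposition~\ref{prop:odd} shows that $\gamma$ generates $\Gal(K/\Q)$.

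Suppose $K$ is quadratic. Equation \eqref{eq:odd} for the dimension character reads $\Sigma_2=D/D'$, so Lemma~\ref{lem:upper} gives $D\le(D')^5$. The same holds for the conjugate category. A bound on $D$ therefore bounds both conjugates of this quadratic integer, which proves (ii).

For (i), fix the rank $r$. The conjugates of the dimension character are distinct, so $[K:\Q]\le r$. Applying Cauchy--Schwarz to \eqref{eq:odd} gives
\[
 f_E\le r\,\gamma(f_E)^2 .
\]
The formal codegrees form a Galois-stable set and $\gamma$ generates the Galois group. Hence a bound on one formal codegree bounds all its conjugates in terms of $r$. Among all the categories in question, only finitely many formal codegrees thus lie below any given bound.

We finish with Landau's argument. Write $\sum_E\dim E/f_E=1$ as a sum of at most $r$ reciprocals of formal codegrees. The smallest codegree is at most $r$, so it has finitely many possible values. Once the first $j$ terms are fixed, the remaining sum is fixed and bounds the next codegree. By induction all the codegrees, including the Frobenius--Perron dimension, take finitely many values. There are then finitely many Grothendieck rings, and Ocneanu rigidity \cite{ENO} completes the proof.
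\end{proof}

\section{The dimension field \texorpdfstring{$\Q(\sqrt5)$}{Q(sqrt 5)}}\label{sec:five}

\subsection{A local calculation}

Let $p$ be a prime and $G_p=\SL_2(\Z/p^a)$ with $a\ge2$. Let $B_p$ be its upper triangular subgroup. For $j=0,1,2$, let $\Gamma_j$ be the subgroup whose lower left entry is divisible by $p^j$. In a unitary representation of $G_p$, let $\Pi$ and $\Pi_j$ be the orthogonal projections onto the vectors fixed by $B_p$ and by $\Gamma_j$. Thus $\Pi_0\le\Pi_1\le\Pi_2\le\Pi$.

\begin{lemma}\label{lem:local}
If $p\nmid k$, then $\Pi\fu^k\Pi=\Pi_0-p^{-1}(\Pi_1-\Pi_0)$. If $p=2$, then $\Pi\fu^2\Pi=\Pi_1-(\Pi_2-\Pi_1)$.
\end{lemma}

\begin{proof}
Identify $G_p/B_p$ with the projective line by taking first columns. The set $\Gamma_0\setminus\Gamma_1$ corresponds to the points $(x:1)$. These form one orbit under $\ft$, so $\Gamma_0\setminus\Gamma_1=B_p\fu^kB_p$. Since $[\Gamma_0:\Gamma_1]=p+1$, averaging over $\Gamma_0$ gives
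\[
 (p+1)\Pi_0=\Pi_1+p\,\Pi\fu^k\Pi .
\]
For $p=2$, the set $\Gamma_1\setminus\Gamma_2$ corresponds to the points $(x:2)$ with $x$ odd. These also form one orbit under $\ft$. Since $[\Gamma_1:\Gamma_2]=2$, we get $2\Pi_1=\Pi_2+\Pi\fu^2\Pi$.
\end{proof}

\subsection{The lower bound}

Assume now that $K=\Q(\sqrt5)$. Raise the exponents in $N$, and multiply it by $4$, so that every prime factor occurs at least twice and $4\mid N$. Write $N=2^aM$ with $M$ odd. The group then factors as $G_2\times\SL_2(\Z/M)$, and we write $\fu=\fu_2\fu_\odd$ accordingly.

Let $\sigma$ be the nontrivial automorphism of $K$, and put
\[
 v_\pm=\frac{e_\one\pm e_{A_\sigma}}{\sqrt2},\qquad
 \lambda_k^\pm=\langle v_\pm,\fu^kv_\pm\rangle .
\]
Both vectors are fixed by $\ft$. Moreover $h_bv_+=v_+$ and $h_bv_-=\bigl(\frac b5\bigr)v_-$.

\begin{lemma}\label{lem:lambda}
For $k=1,2$ one has $\lambda_k^\pm=\Sigma_k/D\pm\Sigma_k'/D'$. In particular, $\lambda_1^\pm=1/D\pm1/D'$.
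\end{lemma}

\begin{proof}
For these $k$ the indicators are rational, so $\Sigma_k\in K$. Lemma~\ref{lem:coefficient} gives $\langle e_{A_\sigma},\fu^ke_\one\rangle=\Sigma_k'/D'$. The transposed coefficient is the same, because $se_\one$ and $se_{A_\sigma}$ are real. Choose $b$ with $\bigl(\frac b5\bigr)=-1$. Then $h_be_\one=e_{A_\sigma}$ and $h_b^{-1}\fu^kh_b=\fu^{kb^2}$, so
\[
 \langle e_{A_\sigma},\fu^ke_{A_\sigma}\rangle
 =\sum_Y\frac{(\dim Y)^2}{D^2}\,\theta_Y^{kb^2}
 =\sigma_{b^2}\Bigl(\frac{\Sigma_k}D\Bigr)=\frac{\Sigma_k}D .
\]
Here we used that $\sigma_{b^2}$ fixes $K$. Adding the four coefficients proves the formula, and $\Sigma_1=1$.
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
Suppose $K=\Q(\sqrt5)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has $\lambda_2^+\ge2\lambda_1^+-1$. If equality holds, then $\fu_\odd$ fixes $v_+$.
\item One has $\lambda_2^-\ge-4\lambda_1^--3/\sqrt5$. If $\lambda_1^-=-1/\sqrt5$, then $G_2$ fixes $v_-$ and $\lambda_2^-=1/\sqrt5$.
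\end{enumerate}
Consequently
\begin{equation}\label{eq:lower}
 \Sigma_2\ge\Bigl(\frac3{D'}-\frac{\ph^2}{\sqrt5}\Bigr)D-1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $v=v_\pm$. This vector is fixed by $B_2$. Using the projections at $p=2$, put
\[
 w_0=\Pi_0v,\qquad w_1=(\Pi_1-\Pi_0)v,\qquad w_2=(\Pi_2-\Pi_1)v,
 \qquad a_j=\langle w_j,\fu_\odd w_j\rangle .
\]
Then $\sum_j\|w_j\|^2\le1$. The projections commute with $\SL_2(\Z/M)$. So each $w_j$ is fixed by the odd component of $\ft$ and has the same diagonal character as $v$. By \eqref{eq:bruhat}, the number $a_j$ equals $\langle w_j,\fs_\odd w_j\rangle$. It also equals $\langle w_j,\fu_\odd^{-1}w_j\rangle$, so it is real. Likewise $\langle w_j,\fu_\odd^2w_j\rangle=\pm a_j$, since $\bigl(\frac25\bigr)=-1$. Lemma~\ref{lem:local} now gives
\[
 \lambda_1^\pm=a_0-\tfrac12a_1,\qquad
 \lambda_2^\pm=\pm(a_0+a_1-a_2).
\]

Take $v=v_+$. Each $w_j$ is fixed by $B_p$ for every odd $p\mid N$. By Lemma~\ref{lem:local}, the compression of $\fu_\odd$ to such vectors is a product of commuting self-adjoint operators with eigenvalues in $\{1,-1/p,0\}$. Thus $-\frac13\|w_j\|^2\le a_j\le\|w_j\|^2$, and
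\[
 \lambda_2^+-2\lambda_1^+=-a_0+2a_1-a_2
 \ge-\|w_0\|^2-\tfrac23\|w_1\|^2-\|w_2\|^2\ge-1 .
\]
Equality forces $v=w_0+w_2$ and $a_j=\|w_j\|^2$ for $j=0,2$. Then $\fu_\odd v=v$. This proves (i).

Take $v=v_-$. Theorem~\ref{thm:sch}(i) gives $|a_j|\le\|w_j\|^2/\sqrt5$, so
\[
 \lambda_2^-+4\lambda_1^-=3a_0-3a_1+a_2\ge-3/\sqrt5 .
\]
If $a_0-\frac12a_1=-1/\sqrt5$, the same bound forces $v=w_0$. Then $\lambda_2^-=-a_0=1/\sqrt5$. This proves (ii).

Adding the two inequalities and using Lemma~\ref{lem:lambda}, we obtain
\[
 \frac{2\Sigma_2}D\ge\frac6{D'}-\frac2D-1-\frac3{\sqrt5}.
\]
This is \eqref{eq:lower}, because $1+3/\sqrt5=2\ph^2/\sqrt5$.
\end{proof}

The Fibonacci category gives equality in \eqref{eq:lower}, both sides being $1+\ph$.

\section{Small global dimensions}\label{sec:small}

Suppose $\Q(D)=\Q(\sqrt5)$ and $D'<\sqrt{21}/2$. Applying Theorem~\ref{thm:sch}(ii) to both characters gives
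\[
 \frac2{D'}\le\frac{1+1/\sqrt5}{[K:\Q(D)]}.
\]
If $K\ne\Q(D)$, this implies $D'>2.76$. Hence $K=\Q(\sqrt5)$, and Section~\ref{sec:five} applies.

\subsection{Reduction to one parameter}

If $D_m\in X_s$, then after a Galois conjugation there is a category with
\begin{equation}\label{eq:Dm}
 D=\sqrt5\,(\ph^{2m}-1),\qquad D'=D_m,\qquad D/D'=\ph^{2m}.
\end{equation}

\begin{proposition}\label{prop:reduce}
If $D_m\in X_s$ and $m\ge4$, then $m=6$.
\end{proposition}

\begin{proof}
Since $3-\ph^2=\ph^{-2}$, inequality \eqref{eq:lower} becomes $\Sigma_2\ge\ph^{2m-2}+\ph$. Lemma~\ref{lem:upper} gives $\Sigma_2<\sqrt5\,\ph^{3m/2}$. Hence $\ph^{m/2-2}<\sqrt5<\ph^2$, and $m\le7$.

For $m=4,5,7$ the norms $DD'$ are $225$, $605$ and $4205$, which are odd. Theorem~\ref{thm:odd}(ii) then gives $D<5^{5/2}<56$. But $D>100$ for $m\ge4$.
\end{proof}

\subsection{The last parameter}

\begin{proposition}\label{prop:six}
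The number $D_6$ does not belong to $X_s$.
\end{proposition}

\begin{proof}
For $m=6$, equation \eqref{eq:Dm} gives $D=40\ph^6$ and $D'=40\ph^{-6}$. Thus $\lambda_1^+=9/20$ and $\lambda_1^-=-1/\sqrt5$. By Proposition~\ref{prop:lower}, the vector $v_-$ is fixed by $G_2$, and
\[
 \lambda_2^-=1/\sqrt5,\qquad \lambda_2^+\ge-1/10 .
\]
Put $j=20\lambda_2^+$, which is rational by Lemma~\ref{lem:lambda}. Then
\[
 \Sigma_2=\tfrac D2(\lambda_2^++\lambda_2^-)=\ph^6(j+4\sqrt5).
\]
As $\Sigma_2$ is an algebraic integer, $j$ is an integer, and $j\ge-2$.

We next show that $j=-2$. Write $\dim X=\ph^2(x_X+y_X\ph)$ with $x_X,y_X\in\Z$. Comparing coefficients of $1$ in
\[
 \sum_X(x_X+y_X\ph)^2=40\ph^2=40+40\ph
\]
gives $\sum_X(x_X^2+y_X^2)=40$. The unit object has $(x,y)=(2,-1)$. Since $|t|\le t^2$ for integers $t$, it follows that
\[
 \sum_X\nu_2(X)(x_X+y_X)\le1+35=36 .
\]
On the other hand,
\[
 \sum_X\nu_2(X)(x_X+y_X\ph)=\ph^4(j+4\sqrt5)=(2j+16)+(3j+28)\ph .
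\]
Hence $5j+44\le36$, and $j=-2$.

Equality therefore holds in Proposition~\ref{prop:lower}(i), so $\fu_\odd$ fixes $v_+$. By Theorem~\ref{thm:package}(iv), $N=2^ak$ with $k>1$ a power of $5$. The element $\fu^k$ equals $\fu_2^k$, so it fixes $v_-$. Since $k$ is odd, Lemma~\ref{lem:local} gives
\[
 \langle v_+,\fu^kv_+\rangle=\langle v_+,\fu_2v_+\rangle
 =\langle v_+,\fu v_+\rangle=\tfrac9{20}.
\]
As $e_\one=(v_++v_-)/\sqrt2$, Lemma~\ref{lem:coefficient} yields
\begin{equation}\label{eq:29}
 \Sigma_k=\tfrac D2\bigl(\tfrac9{20}+1\bigr)=29\ph^6 .
\end{equation}

Finally, we compute $\Sigma_k$ modulo a prime above $5$. Let $\tau$ be the coefficient of $\one$ on $K_0(\calC)$. By Theorem~\ref{thm:package}(iii), $\nu_k(X)$ is a sum of $\tau(X^k)$ roots of unity of $5$-power order. So $\nu_k(X)\equiv\tau(X^k)$. Also $\dim X\equiv(\dim X)^k$, because $\Z[\ph]/(\sqrt5)=\mathbb F_5$. In characteristic $5$ the $k$th power map is additive modulo commutators, and $\tau$ vanishes on commutators. The element $\Omega=\sum_X(\dim X)X$ satisfies $\Omega^2=D\Omega$ and $\tau(\Omega)=1$. Therefore
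\[
 \Sigma_k\equiv\tau(\Omega^k)=D^{k-1}\equiv0 .
\]
This contradicts \eqref{eq:29}.
\end{proof}

\subsection{Beyond \texorpdfstring{$\sqrt5$}{sqrt 5}}

\begin{lemma}\label{lem:conductors}
Let $L\ne\Q(\sqrt5)$ be a real abelian field of degree $d$. Its nontrivial characters satisfy $\sum_{\chi\ne1}\ff(\chi)^{-1}\le2d/21$.
\end{lemma}

\begin{proof}
The nontrivial even primitive characters of conductor less than $11$ have conductors $5,7,7,8,9,9$. No conductor is congruent to $2$ modulo $4$.

Suppose the character $\chi_5$ of conductor $5$ occurs, so that $d\ge4$. Consider a nontrivial coset $\{\chi,\chi\chi_5\}$. Its conductors are either $f$ and $5f$ with $f\ge7$, or both at least $15$. It contributes at most $6/35$. The whole sum is at most $\frac15+(\frac d2-1)\frac6{35}\le\frac{2d}{21}$.

Suppose $\chi_5$ does not occur but the two cubic characters of conductor $7$ do. A nontrivial coset of the group they generate has conductors $f,7f,7f$ with $f\ge8$, or three conductors at least $21$. Each of the $d/3$ cosets, including the trivial one, thus contributes at most $2/7$.

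In the remaining case the sum is at most $\frac{d-1}{11}+(\frac18-\frac1{11})+2(\frac19-\frac1{11})<\frac d{11}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The number $\sqrt5$ is not totally positive, so it does not lie in $X_s$. The list now follows from Theorem~\ref{thm:sch}(iii) and Propositions~\ref{prop:reduce} and~\ref{prop:six}.

Fix $c<\sqrt{21}/2$. First let $D\le c$ with $\Q(D)\ne\Q(\sqrt5)$ of degree $d$. Put $g(\sigma)=1/\sigma(D)$ on $\Gal(\Q(D)/\Q)$, and let $\bar g$ be its mean. Parseval's identity, Theorem~\ref{thm:sch}(ii) and Lemma~\ref{lem:conductors} give
\[
 (g(1)-g(\sigma))^2\le2\sum_{\sigma'}(g(\sigma')-\bar g)^2
 \le\frac2d\sum_{\chi\ne1}\frac1{\ff(\chi)}\le\frac4{21}.
\]
Hence $g(\sigma)\ge1/c-2/\sqrt{21}>0$ for all $\sigma$. This bounds every conjugate of $D$. It also bounds $d$, since $\sum_\sigma g(\sigma)\le1$ by Theorem~\ref{thm:package}(i). Only finitely many algebraic integers satisfy these bounds.

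Now let $\Q(D)=\Q(\sqrt5)$, and conjugate the category so that $D'\le c$. By \eqref{eq:lower} and Lemma~\ref{lem:upper},
\[
 \Bigl(\frac3c-\frac{\ph^2}{\sqrt5}\Bigr)D-1\le c^{1/4}D^{3/4}.
\]
The coefficient on the left is positive, so $D$ is bounded. Again there are finitely many possibilities.
\end{proof}

\section{Haagerup--Izumi and near-group modular data}\label{sec:EG}

\subsection{The known part}

In this section $s$ and $\theta$ denote the unitary $S$-matrix and the twists of an arbitrary modular category.

\begin{definition}
Let $\mu_+\ge1$ be odd and $\mu_-=\mu_++4$. A modular category has \emph{shape} $(\mu_+,\mu_-)$ if its simple objects are $\one$, $W$, and the members of two sets $J_\pm$ of sizes $(\mu_\pm-1)/2$, subject to the following conditions. One has $\theta_W=1$,
\[
 s_{\one\one}=s_{WW}=\tfrac12\bigl(\mu_+^{-1/2}-\mu_-^{-1/2}\bigr),\qquad
 s_{\one W}=\tfrac12\bigl(\mu_+^{-1/2}+\mu_-^{-1/2}\bigr),
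\]
\[
 s_{\one j}=\mu_\pm^{-1/2},\qquad s_{Wj}=\pm\mu_\pm^{-1/2}\qquad(j\in J_\pm),
\]
and $s_{ij}=0$ for $i\in J_+$ and $j\in J_-$.
\end{definition}

Let $\calC$ be as in Theorem~\ref{thm:EG}. In the Haagerup--Izumi case, $\calZ(\calC)$ has shape $(n^2,n^2+4)$ \cite{Iz,EG11,EG17}. In the near-group case it is the product of a pointed modular category of rank $n$ and a modular category of shape $(n,n+4)$ \cite{Iz,EG14}. In both cases the undetermined block is $J_-$. Theorem~\ref{thm:EG} is therefore a consequence of the following result.

\begin{theorem}\label{thm:block}
In a modular category of shape $(\mu_+,\mu_-)$, fix a sign $\epsilon$. There are an abelian group $H$ of order $\mu_\epsilon$, a nondegenerate quadratic form $q$ on $H$, and a bijection $J_\epsilon\cong(H\setminus\{0\})/\pm$ such that
\[
 \theta_g=q(g),\qquad
 s_{g,h}=\epsilon\,\mu_\epsilon^{-1/2}\bigl(\langle g,h\rangle+\overline{\langle g,h\rangle}\bigr).
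\]
\end{theorem}

\subsection{Integral structure constants}

Put $\mu=\mu_\epsilon$, $J=J_\epsilon$ and $r=|J|$, so that $\mu=2r+1$. The vectors $e_0=(e_W+\epsilon e_\one)/\sqrt2$ and $e_j$, for $j\in J$, span a subspace invariant under $s$ and $T$. Let $\tilde s$ be the matrix of $\epsilon s$ on this subspace. For $i\in J$ define a function $x_i$ on $J\sqcup\{0\}$ by
\[
 x_i(0)=2,\qquad x_i(l)=\epsilon\sqrt\mu\,s_{il}\quad(l\in J).
\]
Set $\omega_0=1$, $\omega_l=2$ for $l\in J$, and $\tau(f)=\mu^{-1}\sum_l\omega_lf(l)$. Then
\begin{equation}\label{eq:stilde}
 \tilde s_{0l}=\sqrt{\omega_l/\mu},\qquad
 \tilde s_{il}=x_i(l)\sqrt{\omega_l/(2\mu)} .
\end{equation}
Orthonormality of the rows gives $\tau(x_i)=0$ and $\tau(x_i\bar x_j)=2\delta_{ij}$. Also $\bar x_i=x_{i^*}$. So $1$ and the $x_i$ form an orthogonal basis of the functions on $J\sqcup\{0\}$, and
\begin{equation}\label{eq:product}
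 x_ix_j=2\delta_{j,i^*}+\sum_{k\in J}c_{ij}^kx_k,\qquad
 c_{ij}^k=\frac1\mu\Bigl(4+\sum_{l\in J}x_i(l)x_j(l)\overline{x_k(l)}\Bigr).
\end{equation}

\begin{proposition}\label{prop:zero-one}
Every $c_{ij}^k$ is $0$ or $1$, and every object in $J$ is self-dual.
\end{proposition}

\begin{proof}
We have $s_{\one\one}s_{\one W}=1/(\mu_+\mu_-)$ and $s_{\one W}+\epsilon s_{\one\one}=\mu^{-1/2}$. So $\one$ and $W$ together contribute
\[
 \mu^{-3/2}\Bigl(\frac1{s_{\one\one}}+\frac\epsilon{s_{\one W}}\Bigr)
 =\frac{\mu_+\mu_-}{\mu^2}=1+\frac{4\epsilon}\mu
\]
to Verlinde's formula for the fusion coefficient $N_{ij}^k$. The objects of $J_{-\epsilon}$ contribute nothing. Hence $N_{ij}^k=1+\epsilon c_{ij}^k$, and $c_{ij}^k$ is an integer.

Evaluating \eqref{eq:product} at $0$ gives $\sum_kc_{ij}^k=2-\delta_{j,i^*}$. Thus
\[
 \sum_{i,j,k}c_{ij}^k=2r^2-r .
\]
The columns of $\tilde s$ are unit vectors, so $1+\frac12\sum_i|x_i(l)|^2=\mu/\omega_l$. These numbers are the formal codegrees of the algebra \eqref{eq:product}. They determine the sum of squares:
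\[
 4r+2\sum_{i,j,k}(c_{ij}^k)^2
 =\tau\Bigl(\bigl(\textstyle\sum_i|x_i|^2\bigr)^2\Bigr)
 =\frac{(2\mu-2)^2+(\mu-1)(\mu-2)^2}\mu=2r(2r+1).
\]
So the sum of the squares is also $2r^2-r$. Each integer $c$ satisfies $c^2\ge c$, with equality only for $c=0,1$. This proves the first assertion.

It follows that $x_i\bar x_i=2+x_u$ for some $u\in J$, so $\tau(|x_i|^4)=6$. If $i\ne i^*$, then $x_i^2=x_u+x_v$ with distinct $u,v\in J$, which would give $\tau(|x_i|^4)=4$.
\end{proof}

\subsection{The group and the quadratic form}

An \emph{involutive commutative two-valued group} is a set with an element $0$ and a commutative associative product $i*j$, whose values are two-element multisets. One requires that $0*i=[i,i]$, and that $0\in i*j$ exactly when $i=j$. The finitely generated ones are classified in \cite{BVG}. The principal series consists of the quotients $H/\pm$ of abelian groups, with $g*h=[g+h,g-h]$. Every member of the other two series contains an element $i\ne0$ with $i*i=[0,0]$.

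\begin{proof}[Proof of Theorem~\ref{thm:block}]
Let $x_0$ be the constant function $2$. By Proposition~\ref{prop:zero-one}, for all $i,j\in J\sqcup\{0\}$ we have $x_ix_j=x_u+x_v$ for a unique multiset $[u,v]$. This makes $J\sqcup\{0\}$ an involutive commutative two-valued group. No $i\ne0$ satisfies $i*i=[0,0]$. The classification therefore identifies it with $H/\pm$, where $H$ is a finite abelian group with no element of order two. Thus $|H|=2r+1=\mu$, and
\[
 x_gx_h=x_{g+h}+x_{g-h}.
\]
The functions $x_g$ are real, by self-duality. They also have no zeros. Indeed, $x_g(l)=0$ would give $x_{2g}(l)=-2$, and then $x_{2^tg}(l)=2$ for all $t\ge2$. But $2^tg=g$ for some such $t$.

Put $q(g)=\theta_g$ and $q(0)=1$. The matrix $\tilde s$ is real, symmetric and unitary, so $\tilde s^2=1$. The modular relation then reads $\tilde sT^{-1}\tilde s=\xi\,T\tilde sT$ for a scalar $\xi\neq0$. By \eqref{eq:stilde}, its entries in column $0$ and its remaining entries say, respectively,
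\[
 \tau(x_gq^{-1})=\frac{2\xi}{\sqrt\mu}\,q(g),\qquad
 \tau(x_gx_hq^{-1})=\frac{2\xi}{\sqrt\mu}\,q(g)q(h)x_g(h).
\]
The first formula holds for all $g$, and the second for $g,h\ne0$. Expanding $x_gx_h$ gives
\begin{equation}\label{eq:twist}
 x_g(h)=\frac{q(g+h)}{q(g)q(h)}+\frac{q(g-h)}{q(g)q(h)},
\end{equation}
which is also true when $g=0$ or $h=0$.

The two terms in \eqref{eq:twist} have modulus one, and their sum is real and nonzero. They are therefore complex conjugates, and
\[
 q(g+h)\,q(g-h)=q(g)^2q(h)^2 .
\]
By induction $q(kg)=q(g)^{k^2}$, so the values of $q$ have odd order. For such values the parallelogram law implies that $\langle g,h\rangle=q(g+h)/(q(g)q(h))$ is a bicharacter. Equation \eqref{eq:twist} is now the asserted formula for $s_{g,h}$. If some $g\ne0$ paired trivially with $H$, then $x_g$ would be the constant $2$, contrary to $\tau(x_g)=0$. So $q$ is nondegenerate.
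\end{proof}

\section{Conclusion and future directions}

The global dimensions of spherical fusion categories are now known completely up to $\sqrt5$. The exclusion of $D_m$ for $m\ge4$ depends only on the value of the dimension. It therefore applies to every spherical category of that dimension, whether or not its Grothendieck ring is dihedral.

\subsection{Discreteness}
We have not proved that $X_s$ is discrete. Even over $\Q(\sqrt5)$, inequality \eqref{eq:lower} bounds $D$ only when $D'<3\sqrt5/\ph^2\approx2.56$. The loss comes from vectors that are not fixed by $G_2$, which can cancel in $\Sigma_2$. Theorem~\ref{thm:odd} shows that this is the only obstacle for quadratic dimension fields. Sphericality is also a real hypothesis, since fusion categories without pivotal structure exist \cite{LZ}.

\subsection{Groups of even order}
The modular data proposed in \cite{GI} for groups of even order are not covered by Theorem~\ref{thm:block}. There the invertible objects need not split off as a factor, and the functions $x_g$ may vanish. Both the reconstruction of the group and the passage from \eqref{eq:twist} to a quadratic form would need further arguments.

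\begin{thebibliography}{99}

\bibitem{BF} R.~Brauer and K.~A. Fowler, \emph{On groups of even order}, Ann. of Math. (2) \textbf{62} (1955), 565--583.

\bibitem{BNRW} P.~Bruillard, S.-H. Ng, E.~C. Rowell, and Z.~Wang, \emph{Rank-finiteness for modular categories}, J. Amer. Math. Soc. \textbf{29} (2016), 857--881.

\bibitem{BVG} V.~M. Buchstaber, A.~P. Veselov, and A.~A. Gaifullin, \emph{Classification of involutive commutative two-valued groups}, Russian Math. Surveys \textbf{77} (2022), 651--727.

\bibitem{CG} A.~Coste and T.~Gannon, \emph{Congruence subgroups and rational conformal field theory}, arXiv:math/9909080.

\bibitem{DLN} C.~Dong, X.~Lin, and S.-H. Ng, \emph{Congruence property in conformal field theory}, Algebra Number Theory \textbf{9} (2015), 2121--2166.

\bibitem{ENO} P.~Etingof, D.~Nikshych, and V.~Ostrik, \emph{On fusion categories}, Ann. of Math. (2) \textbf{162} (2005), 581--642.

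\bibitem{EG11} D.~E. Evans and T.~Gannon, \emph{The exoticness and realisability of twisted Haagerup--Izumi modular data}, Comm. Math. Phys. \textbf{307} (2011), 463--512.

\bibitem{EG14} D.~E. Evans and T.~Gannon, \emph{Near-group fusion categories and their doubles}, Adv. Math. \textbf{255} (2014), 586--640.

\bibitem{EG17} D.~E. Evans and T.~Gannon, \emph{Non-unitary fusion categories and their doubles via endomorphisms}, Adv. Math. \textbf{310} (2017), 1--43.

\bibitem{GSY} T.~Gannon, A.~Schopieray, and H.~Yadav, \emph{On Haagerup--Izumi fusion categories}, arXiv:2609.25185.

\bibitem{GI} P.~Grossman and M.~Izumi, \emph{Infinite families of potential modular data related to quadratic categories}, Comm. Math. Phys. \textbf{380} (2020), 1091--1150.

\bibitem{HL} H.~He and Z.~Liu, \emph{Finite composites of the Fibonacci category with pointed fusion categories}, arXiv:2610.41891.

\bibitem{Iz} M.~Izumi, \emph{The structure of sectors associated with Longo--Rehren inclusions. II. Examples}, Rev. Math. Phys. \textbf{13} (2001), 603--674.

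\bibitem{La} H.~K. Larson, \emph{Pseudo-unitary non-self-dual fusion categories of rank 4}, J. Algebra \textbf{415} (2014), 184--213.

\bibitem{LZ} H.~Lin and H.~Zheng, \emph{Fusion categories without pivotal structures}, arXiv:2612.20629.

\bibitem{NS07} S.-H. Ng and P.~Schauenburg, \emph{Frobenius--Schur indicators and exponents of spherical categories}, Adv. Math. \textbf{211} (2007), 34--71.

\bibitem{NS10} S.-H. Ng and P.~Schauenburg, \emph{Congruence subgroups and generalized Frobenius--Schur indicators}, Comm. Math. Phys. \textbf{300} (2010), 1--46.

\bibitem{Os15} V.~Ostrik, \emph{Pivotal fusion categories of rank 3}, Mosc. Math. J. \textbf{15} (2015), 373--396.

\bibitem{Os19} V.~Ostrik, \emph{Remarks on global dimensions of fusion categories}, Tensor categories and Hopf algebras, Contemp. Math., vol.~728, Amer. Math. Soc., 2019, pp.~169--180.

\bibitem{RW} D.~Radchenko and C.~Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.

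\bibitem{Sch} A.~Schopieray, \emph{The dimension block of a spherical fusion category}, arXiv:2609.35287.

\end{thebibliography}

\end{document}
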